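\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem*{cor*}{Corollary}
\newtheorem*{quest*}{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{facts}[thm]{Facts}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\sC}{{\sf C}}
\newcommand{\hC}{\widehat{\sf C}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
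\newcommand{\cZ}{\mathcal Z}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Universal stably finite $C^*$-algebras\\ for unitary tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a single unital simple AF algebra on which every countable unitary tensor category acts outerly.
In particular, every subfactor planar algebra is the standard invariant of a finite index inclusion of this algebra into itself.
We also construct a single simple exact $C^*$-algebra with a unique trace on which every such category acts outerly, with tracial dimensions equal to the categorical ones.
The first algebra comes from Pimsner-Toeplitz algebras of fusion graphs, and the second from free semicircular algebras.
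\end{abstract}

\section{Introduction}

A finite index II$_1$-subfactor \cite{Jon83} generates a system of bimodules, its \underline{standard invariant}, and Popa proved that every abstract standard invariant arises in this way \cite{Pop95}.
Popa and Shlyakhtenko then showed that one factor is enough: every standard invariant is realized by an inclusion of $L(\mathbb F_\infty)$ into itself \cite{PS03}.
Likewise, every countable unitary tensor category is a full category of bimodules over $L(\mathbb F_\infty)$ \cite{BHP12}.
Whether the hyperfinite factor $R$ is universal in this sense is a long-standing problem \cite[Section 6.3]{Pop21}.
Even the indices of its irreducible subfactors have not been determined, although Wan and Wu recently showed that they include $[16,\infty)$ \cite{WW26}.

For $C^*$-algebras there are additional obstructions, since an action of a tensor category makes $K_0$ a module over the fusion ring.
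For example, the Fibonacci category cannot act on a UHF algebra, as $x^2=x+1$ has no rational solution.
Finer obstructions appear in \cite{EGP23}.
Kitamura proved that the Cuntz algebra $\mathcal O_2$, whose $K$-theory vanishes, carries an outer action of every countable unitary tensor category \cite{Kit24}.

In the stably finite results we know of, either the algebra varies with the category or the category is restricted.
Hartglass and Hern\'andez Palomares realize each countable category over a unital simple exact algebra with unique trace \cite{HHP20}, but the range of the trace on $K_0$ contains the dimensions of the objects.
Fusion categories act on AF algebras built from their module categories, and such actions are classified in \cite{CHPJ24}.
Recently, Kitamura showed that the representation categories of certain compact quantum groups act on all classifiable $C^*$-algebras \cite{Kit26}.
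Actions on Toeplitz algebras and on their crossed products by the gauge action are studied in \cite{QAP26}.
This leaves the $C^*$-analogs of the Popa-Shlyakhtenko theorem and of the hyperfinite problem.

\begin{quest*}
Is there one separable stably finite $C^*$-algebra on which all countable unitary tensor categories act outerly?
Can it be approximately finite dimensional?
Can it have a unique trace?
\end{quest*}

In this article, we answer each of the three questions positively.

\begin{thmalpha}\label{thm:A}
There is a unital simple AF algebra $\fA$ on which every countable unitary tensor category acts outerly.
Every non-zero corner of a matrix algebra over $\fA$ is isomorphic to $\fA$.
\end{thmalpha}

The group $K_0(\fA)$ is a rational vector space, and the trace simplex of $\fA$ is the Poulsen simplex.
Theorem \ref{thm:A} has the following consequence for inclusions.

\begin{cor*}
Every subfactor planar algebra is the standard invariant of a unital inclusion $A\subset B$ of finite Watatani index with $A\cong B\cong \fA$.
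\end{cor*}

If we ask for a unique trace, it is natural to require that it compute the dimensions of the objects.
A universal algebra then cannot have projections (Proposition \ref{prop:NoProjections}).
Once projections are given up, there is no further obstruction.

\begin{thmalpha}\label{thm:B}
There is a separable, simple, exact, stably projectionless $C^*$-algebra $\fS$, with a unique trace up to scaling, on which every countable unitary tensor category has an outer action that preserves dimensions.
\end{thmalpha}

Both proofs take place on a Fock space of paths in a fusion graph.
This space, with its Toeplitz and free semicircular algebras, comes from Hartglass-Penneys \cite{HP17}, building on Guionnet-Jones-Shlyakhtenko \cite{GJS10}.
The use of infinitely many parallel edges to obtain simple Toeplitz algebras with outer actions is due to Kumjian \cite{Kum04} and Kitamura \cite{Kit24}.
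We make these algebras finite by letting the edges shrink the trace of a coefficient algebra, in the spirit of Kishimoto-Kumjian \cite{KK96} and Suzuki \cite{Suz22}.

The main new point is how to remove the dependence on the category.
The Elliott invariant of our Toeplitz algebra is encoded by the Green matrix of a weighted graph.
We choose the weights, equivariantly, so that this matrix is rational and has an extension property.
A back-and-forth argument shows that the invariant is then always the same, and classification gives Theorem \ref{thm:A}.
For Theorem \ref{thm:B}, we replace each vertex by half-lines, on which the quantum dimensions can be scaled away.

\begin{figure}[!ht]
\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
& construction & coefficients at a vertex & traces
\\\hline\hline
$\fA$ & Pimsner-Toeplitz & universal UHF algebra & Poulsen simplex
\\\hline
$\fS$ & free semicircular & $C_0(\N\times[0,\infty))$ & unique up to scaling
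\\\hline
\end{tabular}
\end{center}
\caption{The two universal algebras.}
\end{figure}

We do not obtain one algebra which is both AF and monotracial, and we do not settle the problem for $R$.
Our actions on $\fA$ are not claimed to preserve any extremal trace.

\subsection{Outline}

Section \ref{sec:Background} collects background on actions, Toeplitz algebras, and classification.
In Section \ref{sec:Green}, we define $\fA$ by means of generic Green matrices, and we construct such a matrix from any tensor category.
Theorem \ref{thm:A} and its corollary are proved in Section \ref{sec:Toeplitz}.
Section \ref{sec:Semicircular} proves Theorem \ref{thm:B} and does not depend on Sections \ref{sec:Green} and \ref{sec:Toeplitz}.

\section{Background}\label{sec:Background}

We first recall actions of tensor categories and describe the form in which we will produce them.
We then state the results on Toeplitz algebras and classification that we use.

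\subsection{Tensor categories and their actions}

\begin{nota}
A \underline{countable unitary tensor category} $\sC$ is a rigid $C^*$-tensor category with simple unit, direct sums, subobjects, and countably many isomorphism classes of simple objects.
We take $\sC$ to be strict, and we write the tensor product of objects by juxtaposition.
The space of morphisms from $a$ to $b$ is $\sC(a,b)$, and $\Irr$ is a set of representatives of the simple objects containing $1$.
We write $d(a)$ for the dimension, $\overline v\in\Irr$ for the conjugate of $v\in \Irr$, and $N_{ab}^c=\dim\sC(c,ab)$.

Let $\hC$ be the completion of $\sC$ under countable orthogonal direct sums, which is again a $C^*$-tensor category \cite{NY16}.
It contains $a\otimes H$ for every $a\in\sC$ and every separable Hilbert space $H$.
The functor $\Phi\mapsto\bigoplus_{u\in\Irr}\hC(u,\Phi)$ represents $\hC$ faithfully on Hilbert spaces.
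We let $\N=\{0,1,2,\dots\}$.
\end{nota}

\begin{defn}
For a $C^*$-algebra $A$, let $\Corr(A)$ be the $C^*$-tensor category of right Hilbert $A$-modules with a non-degenerate left action of $A$ by compact operators.
Its morphisms are the adjointable bimodule maps.
An \underline{action} of $\sC$ on $A$ is a unitary tensor functor $\alpha:\sC\to\Corr(A)$.
It is \underline{outer} if it is fully faithful.

By a trace on a non-unital algebra, we mean a densely defined lower semicontinuous trace.
Suppose $A$ has a unique non-zero trace $\tau$ up to scaling.
Then $\cK(\alpha_X)$ carries the induced trace $\tau_X$, with $\tau_X(|\xi\rangle\langle\xi|)=\tau(\langle\xi|\xi\rangle)$.
We say $\alpha$ \underline{preserves dimensions} if $\tau_X(x)=d(X)\tau(x)$ for all $X\in \sC$ and $x\in A_+$.
\end{defn}

Conjugation by an imprimitivity bimodule transports actions along a Morita equivalence, and it preserves both properties.

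\begin{prop}\label{prop:NoProjections}
Let $A$ be separable and simple with a unique non-zero trace up to scaling.
If every countable unitary tensor category has an action on $A$ that preserves dimensions, then $A$ is stably projectionless.
\end{prop}

\begin{proof}
Let $q$ be a non-zero projection in a matrix algebra over $A$, so that $0<\tau(q)<\infty$.
Its image under the left action on $\alpha_X$ gives a projection in $A\otimes\cK$ of trace $d(X)\tau(q)$.
The Temperley-Lieb categories provide every value $d(X)\geq2$.
But $A\otimes \cK$ has only countably many equivalence classes of projections.
\end{proof}

All of our actions come from adding a strand on the left of an operator.
This is the usual passage from module categories to bimodules; compare \cite{JP17,HHP20}.

\begin{defn}\label{defn:System}
A \underline{system} on $\Phi\in\hC$ is a family of closed subspaces $A(a,b)\subset\hC(a\Phi,b\Phi)$, for $a,b\in\sC$, such that
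\begin{enumerate}[(1)]
\item
the family is closed under composition, adjoints, and composition with $f\otimes1_\Phi$ for morphisms $f$ of $\sC$,
\item
$1_X\otimes A(a,b)\subset A(Xa,Xb)$ for all $X\in\sC$,
\item
$(1_b\otimes A(1,1))A(a,b)$ has dense span in $A(a,b)$, and
\item
$A(1,1)\neq0$, and the \underline{linking algebra} $\overline{\bigoplus_{v,w\in\Irr}A(v,w)}$ is simple.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:Action}
Given a system, put $A=A(1,1)$ and $\alpha_X=A(1,X)$, with $\langle\xi|\eta\rangle=\xi^*\eta$ and left action $x\cdot\xi=(1_X\otimes x)\xi$.
Then $\cK(\alpha_X)=A(X,X)$, and $\alpha$ is an action on $A$ of $\sC$ with the reversed tensor product.
It is outer provided that there is no non-zero morphism $A\to\alpha_X$ for $X\in\Irr\setminus\{1\}$.
\end{lem}

\begin{proof}
By (4) and semisimplicity, $A(1,X)A(X,1)$ has dense span in $A(X,X)$.
Hence $\cK(\alpha_X)=A(X,X)$, and $\alpha_X\in\Corr(A)$ by (2) and (3).
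A morphism $f$ of $\sC$ acts by $f\otimes1_\Phi$.
Define
$$
\alpha_X\otimes_A\alpha_Y\to\alpha_{YX},\qquad \xi\otimes\eta\mapsto(1_Y\otimes\xi)\eta.
$$
These maps are isometric, bimodular, natural, and associative.
By (3), elements $(1_Y\otimes1_X\otimes x)\zeta$ with $x\in A$ and $\zeta\in\alpha_{YX}$ span a dense subspace of $\alpha_{YX}$.
Approximating $1_X\otimes x$ by sums of operators $\xi_1\xi_2^*$ with $\xi_1,\xi_2\in\alpha_X$ shows that the maps are onto.

As $A$ is simple, the morphisms $A\to A$ are the scalars.
Under the last hypothesis, $\alpha$ is therefore bijective on $\sC(1,a)$ for every $a$.
It is then fully faithful by Frobenius reciprocity.
\end{proof}

The reversal is harmless, since we may start from the reversed category.

\subsection{Toeplitz algebras and classification}

For a correspondence $\cY$ over $D$, the \underline{Pimsner-Toeplitz algebra} $\cT(\cY)$ is generated by $D$ and the creation operators on the Fock module $\bigoplus_{k\geq0}\cY^{\otimes k}$.

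\begin{facts}\label{facts:Toeplitz}
Let $D$ be separable, and let $\cY$ be countably generated and full, with injective non-degenerate left action.
\begin{enumerate}[(1)]
\item The inclusion $D\hookrightarrow\cT(\cY)$ is a $KK$-equivalence \cite{Pim97}.
\item If $D$ is nuclear, then so is $\cT(\cY)$ \cite{Kat04}.
\end{enumerate}
\end{facts}

By \cite{Ell76,EHS80}, a countable simple dimension group with order unit is the ordered $K_0$-group of a unique unital simple AF algebra.
The tracial states of this algebra are the states of the group.
To recognize such algebras, we use the classification theorem, which is the work of many hands.
We refer to \cite{CGSTW23} for a proof and its history.

\begin{thm}\label{thm:Classification}
Let $A$ and $B$ be unital, separable, simple, nuclear, $\cZ$-stable $C^*$-algebras satisfying the UCT.
Suppose $K_1(A)\cong K_1(B)$, and suppose there are a group isomorphism $K_0(A)\to K_0(B)$ taking $[1_A]$ to $[1_B]$ and an affine homeomorphism $T(B)\to T(A)$ which are compatible with the pairings.
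Then $A\cong B$.
\end{thm}

Infinite dimensional unital simple AF algebras satisfy these hypotheses.

\section{Generic Green matrices}\label{sec:Green}

In this section, we attach a dimension group to a weighted graph, and we show that all sufficiently generic graphs give the same group.
We then produce a generic graph which is equivariant for a given category.

\subsection{Superharmonic functions}

\begin{defn}
Let $V$ be a countably infinite set.
A \underline{transient kernel} is a matrix $p:V\times V\to(0,\infty)$ whose \underline{Green matrix} $G=\sum_{k\geq0}p^k$ has finite entries.
Its cone of \underline{superharmonic functions} is
$$
\cH=\Big\{f:V\to[0,\infty)\ \Big|\ f(x)\geq\sum_y p(x,y)f(y)\text{ for all }x\Big\}.
$$
For a non-empty finite set $F\subset V$, let $\cH_F\subset\R^F$ be the set of restrictions of elements of $\cH$, and let $G_F$ be the restriction of $G$ to $F\times F$.
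\end{defn}

The cone $\cH$ is closed under pointwise limits, and it contains the columns $G(\cdot,y)$.
As $p>0$, its non-zero elements are strictly positive.
The next lemma is classical potential theory.

\begin{lem}\label{lem:Balayage}
The matrix $G_F$ is invertible, and $\cH_F=G_F[0,\infty)^F$.
For $z\notin F$, the vector $G(\cdot,z)|_F$ lies in the interior of $\cH_F$.
\end{lem}

\begin{proof}
The weight of a path in $V$ is the product of the entries of $p$ along it.
For $x,y\in F$, let $p_F(x,y)$ be the total weight of the paths of positive length from $x$ to $y$ with no intermediate vertex in $F$.
Cutting paths at their visits to $F$ gives $G_F=\sum_kp_F^k$, so $G_F^{-1}=1-p_F$.

Let $f\in\cH$.
Applying $f\geq pf$ repeatedly at the vertices outside $F$ gives $f|_F\geq p_F(f|_F)$.
Thus $f|_F=G_Fc$ with $c\geq0$.
The opposite inclusion holds because the columns of $G$ are superharmonic.

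Finally, cutting paths at their last visit to $F$ gives $G(\cdot,z)|_F=G_Fc$, where $c(y)$ is the total weight of the paths from $y$ to $z$ that do not return to $F$.
We have $c(y)\geq p(y,z)>0$.
\end{proof}

\begin{defn}\label{defn:Generic}
A transient kernel is \underline{generic} if
\begin{enumerate}[(1)]
\item all entries of $G$ are rational, and
\item for every non-empty finite $F\subset V$ and every $c\in\Q_{>0}^F$, there are $z\notin F$ and $\e\in\Q_{>0}$ such that $G(\cdot,z)|_F=\e\, G_Fc$.
\end{enumerate}
For such a kernel, let $W$ be the rational vector space with basis $(\delta_x)_{x\in V}$, and let $W_F$ be the span of $(\delta_x)_{x\in F}$.
We view functions on $V$ as functionals on $W$, and we put
$$
W_+=\{0\}\cup\{w\in W\mid f(w)>0\text{ for all }f\in\cH\setminus\{0\}\}.
$$
\end{defn}

By Lemma \ref{lem:Balayage} and (1), each $W_F$ is order isomorphic to $\Q^F$ with the strict order.
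Hence $(W,W_+)$ is a simple dimension group.
A functional $f$ is positive on $W$ exactly when $f|_F\in\cH_F$ for all $F$, that is, exactly when $f\in\cH$.

\subsection{The algebra $\fA$}

The following is a rational version of the uniqueness of the Poulsen simplex \cite{LOS78}.
The one-step extensions in the proof are those of Lazar-Lindenstrauss \cite{LL71}.

\begin{prop}\label{prop:Unique}
Let $(V,p)$ and $(V',p')$ be generic kernels, and let $u\in W_+$ and $u'\in W'_+$ be non-zero.
Then $(W,W_+,u)\cong(W',W'_+,u')$.
\end{prop}

\begin{proof}
Call a finite dimensional rational vector space $E$ \underline{simplicial} if it is equipped with a cone in $\Hom(E,\R)$ spanned by a basis of $\Hom(E,\Q)$.
Isomorphisms are required to match the cones.
For a rational functional $s$ in the interior of the cone, let $E[s]=E\oplus\Q$, with the cone spanned by $(s,1)$ and the functionals $(f,0)$ for $f$ in the cone of $E$.
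We call $E\subset E[s]$ an \underline{elementary extension}.
Up to isomorphism over $E$, it depends only on the ray of $s$.

Each $W_F$ is simplicial with cone $\cH_F$.
Let $z\notin F$.
By Lemma \ref{lem:Balayage}, there is a vector $w\in W_{F\cup\{z\}}$ on which $G(\cdot,y)$ vanishes for $y\in F$ and $G(\cdot,z)$ takes the value $1$.
Then $W_{F\cup\{z\}}=W_F\oplus\Q w$, which identifies $W_{F\cup\{z\}}$ with $W_F[s]$ for $s=G(\cdot,z)|_F$.
Conversely, by genericity, every elementary extension of $W_F$ is isomorphic over $W_F$ to one of this form.
The same holds for $W'$.
Thus:
\begin{itemize}
\item[($*$)]
An isomorphism of a simplicial space $E$ onto some $W'_{F'}$ extends to an isomorphism of any elementary extension of $E$ onto some $W'_{F'\cup\{z'\}}$, and likewise with $W$ in place of $W'$.
\end{itemize}

It suffices to treat $u'=\delta_{x'}$.
Choose $F$ with $u\in W_F$.
Identify $W_F$ with $\Q^n$ so that the coordinate functionals span the cone and $u=(1,\dots,1)$.
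Put
$$
E_k=\{a\in\Q^n\mid a_j=(a_1+\dots+a_k)/k\text{ for all }j>k\}.
$$
With the restricted cones, $\Q u=E_1\subset\dots\subset E_n=W_F$ is a chain of elementary extensions.
By ($*$), the map $u\mapsto\delta_{x'}$ extends to an isomorphism of $W_F$ onto some $W'_{F'}$.
Now use ($*$) to add the elements of $V$ to $F$ and those of $V'$ to $F'$ in turn.
The union of the resulting maps is the desired isomorphism.
\end{proof}

Generic kernels exist by Proposition \ref{prop:Exist} below, so we may make the following definition.

\begin{defn}
Let $\fA$ be the unital simple AF algebra whose ordered $K_0$-group with order unit is $(W,W_+,u)$, for any generic kernel and any non-zero $u\in W_+$.
\end{defn}

\begin{rem}\label{rem:Corners}
As $u$ is arbitrary, every non-zero corner of a matrix algebra over $\fA$ is isomorphic to $\fA$.
The column $G(\cdot,z)$ spans an extreme ray of $\cH_F$ whenever $z\in F$, and hence an extreme ray of $\cH$.
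These rays are dense by genericity, so $T(\fA)$ is the Poulsen simplex.
\end{rem}

\subsection{Equivariant generic kernels}

Fix $\sC$, and put $V=\Irr\times\N$ and $J=\N\times\N\times\Irr$.
We call $n$ the \underline{level} of $(v,n)\in V$.

\begin{defn}
Let $\fB$ be the real Banach algebra of functions $a:J\to\R$ of finite norm, where
$$
\|a\|=\sum_{n,m,Y}|a(n,m,Y)|\,d(Y),
\qquad
(ab)(n,m,Z)=\sum_{l,X,Y}a(n,l,X)\,b(l,m,Y)\,N_{XY}^Z.
$$
We think of $a$ as a matrix over the fusion algebra, with rows and columns indexed by $\N$.
It determines the $V\times V$ matrix
$$
\widehat a\big((v,n),(w,m)\big)=\sum_Ya(n,m,Y)\,N_{vY}^w.
$$
\end{defn}

The last sum is finite, and $\widehat{ab}=\widehat a\,\widehat b$ by associativity of the fusion rules.
We will use that
\begin{equation}\label{eq:Root}
\widehat a\big((v,n),(1,m)\big)=a(n,m,\overline v).
\end{equation}
For $\|p\|<1$, put $g(p)=\sum_{k\geq1}p^k$.
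If $p$ is strictly positive, then $\widehat p$ is a transient kernel with Green matrix $1+\widehat{g(p)}$.

\begin{lem}\label{lem:Adjust}
Let $\Sigma\subset J$ be finite, let $t\in\fB$ be supported on $\Sigma$, and put $\eta=\|t-g(p)|_\Sigma\|$.
If $\|p\|+2\eta\leq1/6$, there is a $b$ supported on $\Sigma$ with $\|b\|\leq2\eta$ and $g(p+b)|_\Sigma=t$.
\end{lem}

\begin{proof}
On the ball of radius $1/6$, the map $h(p)=g(p)-p$ has Lipschitz constant at most $\sum_{k\geq2}k6^{1-k}<1/2$.
The map $b\mapsto t-(p+h(p+b))|_\Sigma$ sends $0$ to an element of norm $\eta$.
So it is a strict contraction of the ball of radius $2\eta$ among the functions supported on $\Sigma$.
Take its fixed point.
\end{proof}

\begin{prop}\label{prop:Exist}
There is a strictly positive $p\in\fB$ with $\|p\|<1$ such that $\widehat p$ is generic.
\end{prop}

\begin{proof}
Start with a strictly positive $p_0$ of norm at most $1/12$ and with $\Sigma_0=\emptyset$.
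We construct $p_k\in\fB$ and increasing finite sets $\Sigma_k\subset J$ such that $g(p_k)$ is rational on $\Sigma_k$, $g(p_{k+1})=g(p_k)$ on $\Sigma_k$, and
\begin{equation}\label{eq:Small}
\|p_{k+1}-p_k\|\leq2^{-k}/48,\qquad p_{k+1}\geq(1-2^{-k-1})p_k.
\end{equation}
The $p_k$ then converge to a strictly positive $p$ with $\|p\|\leq1/8$, and $g(p)=g(p_k)$ on $\Sigma_k$.
There are two kinds of steps.

\medskip
\noindent\underline{Making a coordinate rational.}
Given $j\in J\setminus\Sigma_k$, put $\Sigma_{k+1}=\Sigma_k\cup\{j\}$.
Apply Lemma \ref{lem:Adjust} with $t=g(p_k)$ on $\Sigma_k$ and with $t(j)$ a rational number close to $g(p_k)(j)$.
The correction is arbitrarily small and is supported on a fixed finite set, so we can arrange \eqref{eq:Small}.

\medskip
\noindent\underline{Adding a column.}
Let $F\subset V$ be finite and $c\in\Q_{>0}^F$.
After finitely many steps of the first kind, we may assume $\Sigma_k$ contains all coordinates that enter into $G_F$.
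Then $s=G_Fc$ is rational, and later steps do not change it.

Let $\e$ be a small positive rational.
Choose a level $m$ which occurs in neither $F$ nor $\Sigma_k$, so large that the $m$-th row and the $m$-th column of $p_k$ have norm at most $\e^2$.
Write $g=g(p_k)$.
Since $g=p_k(1+g)=(1+g)p_k$, the $m$-th row and column of $g$ have norm $O(\e^2)$.
Here and below, the implied constants do not depend on $\e$ or $m$.

For $x=(v,n)\in F$, put $j_x=(n,m,\overline v)$.
Let $a\in\fB$ take the value $c(x)$ at $j_x$ and vanish elsewhere.
Its norm does not depend on $m$.
As $a$ is supported in the $m$-th column, $\|ag\|=O(\e^2)$.
Expanding the resolvent,
$$
g(p_k+\e a)=g+\e(1+g)a(1+g)+O(\e^2)=g+\e(1+g)a+O(\e^2).
$$
The element $(1+g)a$ is supported in the $m$-th column, so it vanishes on $\Sigma_k$.
With $z=(1,m)$, Equation \eqref{eq:Root} shows that its value at $j_x$ is
$$
\sum_{y\in V}(1+\widehat g)(x,y)\,\widehat a(y,z)=\sum_{y\in F}G(x,y)c(y)=s(x).
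$$
Put $\Sigma_{k+1}=\Sigma_k\cup\{j_x\mid x\in F\}$.
Let $t$ agree with $g$ on $\Sigma_k$, and let $t(j_x)=\e s(x)$.
As $g(j_x)=O(\e^2)$, we get $\|t-g(p_k+\e a)|_{\Sigma_{k+1}}\|=O(\e^2)$.

Lemma \ref{lem:Adjust} now gives a $b$ supported on $\Sigma_{k+1}$, with $\|b\|=O(\e^2)$, such that $p_{k+1}=p_k+\e a+b$ satisfies $g(p_{k+1})|_{\Sigma_{k+1}}=t$.
For small $\e$, the correction $b$ is negligible against $p_k$ on $\Sigma_k$ and against $\e c(x)$ at $j_x$.
Thus \eqref{eq:Small} holds.
By \eqref{eq:Root}, the limiting Green matrix satisfies $G(\cdot,z)|_F=\e\,G_Fc$.

\medskip
There are countably many coordinates $j$ and pairs $(F,c)$, so we can treat them all.
\end{proof}

\section{The Toeplitz system}\label{sec:Toeplitz}

For this section, we fix $\sC$ and an element $p$ as in Proposition \ref{prop:Exist}.
We write $G$, $\cH$, and $W$ for the data attached to the generic kernel $\widehat p$.
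We build a system whose traces are the superharmonic functions, and we identify its algebra with $\fA$.

\subsection{The Fock object}

\begin{nota}
Write each $p(n,m,Y)$ as a sum of infinitely many positive rationals.
Let $I$ index all of these summands.
Thus $i\in I$ has a source level $s(i)=n$, a target level $t(i)=m$, an object $Y_i=Y$, and a weight $r_i\in\Q\cap(0,1)$.

Let $\cQ$ be the universal UHF algebra, with trace $\tr$.
For each $i$, choose a projection $e_i\in\cQ$ of trace $r_i$ and an isomorphism $\theta_i:\cQ\to e_i\cQ e_i$.
We do this so that, for one fixed identification $\cQ\cong\cQ\otimes\cQ$, every $\theta_i$ has the form $\theta_i'\otimes\id$.

A \underline{word} is a string $\mu=i_1\cdots i_k$ with $t(i_j)=s(i_{j+1})$, and there is an empty word at each level.
Put $Y_\mu=Y_{i_1}\cdots Y_{i_k}$, $\theta_\mu=\theta_{i_k}\circ\dots\circ\theta_{i_1}$, and $e_\mu=\theta_\mu(1)$.
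\end{nota}

\begin{defn}
The \underline{Fock object} at level $n$ is
$$
\Phi_n=\bigoplus_{s(\mu)=n}Y_\mu\otimes e_\mu L^2(\cQ)\in\hC.
$$
The algebra $\cQ$ acts on it by $\pi(q)=\bigoplus_\mu1\otimes\theta_\mu(q)$.
The \underline{creation operator} $S_i:Y_i\Phi_{t(i)}\to\Phi_{s(i)}$ sends the summand $\mu$ to the summand $i\mu$ by the projection $e_{i\mu}=\theta_\mu(e_i)$.
Composing these gives operators $S_\mu:Y_\mu\Phi_{t(\mu)}\to\Phi_{s(\mu)}$.

For $a,b\in\sC$, let $A(a,b)\subset\hC(a\Phi_0,b\Phi_0)$ be the closed span of the operators
$$
(1_b\otimes S_\mu)(f\otimes\pi(q))(1_a\otimes S_\nu)^*,
$$
where $\mu$ and $\nu$ start at level $0$ and end at a common level, $f\in\sC(aY_\nu,bY_\mu)$, and $q\in\cQ$.
\end{defn}

For $s(i)=s(j)$, we have
$$
S_i^*S_j=\delta_{ij}\,1_{Y_i}\otimes\pi(e_i)
\qquad\text{and}\qquad
\pi(q)S_i=S_i\big(1_{Y_i}\otimes\pi(\theta_i(q))\big).
$$
These relations give (1) of Definition \ref{defn:System}.
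Condition (2) is clear, and (3) holds because $A(1,1)$ is unital.
To verify (4), we pass to a graph.

\begin{defn}
For $v\in\Irr$ and $i\in I$, choose isometries $f:w\to vY_i$, with $w\in\Irr$, whose ranges are orthogonal and sum to $1$.
When $Y_i=1$, take $f=1_v$.
The graph $\Lambda$ has vertex set $V$, and each triple $\e=(v,i,f)$ is an edge from $s(\e)=(v,s(i))$ to $t(\e)=(w,t(i))$.
The edge inherits $r_\e$, $e_\e$, and $\theta_\e$ from $i$, and we put $S_\e=(1_v\otimes S_i)(f\otimes1)$.
We extend this notation to paths $\gamma$ as for words, with $r_\gamma=\tr(e_\gamma)$.

For $x=(v,n)$, let $\pi_x=1_v\otimes\pi$ act on $v\Phi_n$, and put $P_x=\pi_x(1)$.
Let $\cT$ be the $C^*$-algebra generated by all $\pi_x(\cQ)$ and all $S_\e$ on $\bigoplus_{(v,n)\in V}v\Phi_n$.
\end{defn}

There are infinitely many edges from $x$ to $y$, and their weights add up to $\widehat p(x,y)$.
We have
\begin{equation}\label{eq:Relations}
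S_\e^*S_{\e'}=\delta_{\e,\e'}\,\pi_{t(\e)}(e_\e),
\qquad
\pi_{s(\e)}(q)S_\e=S_\e\,\pi_{t(\e)}(\theta_\e(q)).
\end{equation}
So $\cT$ is the closed span of the monomials $S_\gamma\pi_y(q)S_{\gamma'}^*$, where $\gamma$ and $\gamma'$ are paths ending at $y$.
Decomposing $vY_\nu$ and $wY_\mu$ along paths shows that
$$
A(v,w)=P_{(w,0)}\cT P_{(v,0)}\qquad(v,w\in\Irr).
$$
Put $o=(1,0)$ and $A=A(1,1)=P_o\cT P_o$.

\subsection{Simplicity and $K$-theory}

Applying $\bigoplus_u\hC(u,-)$ represents $\cT$ faithfully on
\begin{equation}\label{eq:Paths}
\bigoplus_{\gamma}e_\gamma L^2(\cQ),
\end{equation}
where $\gamma$ runs over all finite paths in $\Lambda$.
Consider the correspondence $\cY=\bigoplus_\e e_\e\cQ$ over $D=\bigoplus_{x\in V}\cQ$.
On the summand $\e$, the copy of $\cQ$ at $s(\e)$ acts on the left through $\theta_\e$, and the copy at $t(\e)$ acts on the right.
Then \eqref{eq:Paths} is the Fock module of $\cY$ localized in a faithful representation of $D$.
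Hence $\cT\cong\cT(\cY)$.

\begin{prop}\label{prop:Simple}
The algebra $\cT$ is simple.
Consequently, the spaces $A(a,b)$ form a system.
\end{prop}

\begin{proof}
Let $E_y:\cT\to\cQ$ be compression to the summand of the empty path at $y$.
If $\e_1,\e_2,\dots$ are distinct edges with source $y$, then
\begin{equation}\label{eq:Compress}
\big\|S_{\e_k}^*bS_{\e_k}-\pi_{t(\e_k)}\big(\theta_{\e_k}(E_y(b))\big)\big\|\to0\qquad(b\in\cT).
\end{equation}
Indeed, it suffices to check this on monomials.
If both paths are empty, the two terms agree by \eqref{eq:Relations}.
Otherwise both terms vanish for large $k$.

Let $\mathcal I$ be a non-zero closed ideal, and take a non-zero $b_0\in\mathcal I_+$.
Its compression to some summand $\gamma$ of \eqref{eq:Paths} is non-zero.
So $b=S_\gamma^*b_0S_\gamma\in\mathcal I$ has $E_y(b)\neq0$ for $y=t(\gamma)$.
Each $\theta_\e$ is isometric, so by \eqref{eq:Compress}, the quotient map $\cT\to\cT/\mathcal I$ fails to be isometric on some $\pi_x(\cQ)$.
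As $\cQ$ is simple, $P_x\in\mathcal I$.

For any $z\in V$, there is an edge $\e$ from $x$ to $z$.
Then $\pi_z(e_\e)=S_\e^*P_xS_\e\in\mathcal I$, and so $P_z\in\mathcal I$.
Hence $\mathcal I=\cT$.
The linking algebra is a corner of $\cT$, so it is simple as well.
\end{proof}

\begin{prop}\label{prop:KTheory}
The algebra $A$ is unital, separable, simple, nuclear, and $\cZ$-stable, and it satisfies the UCT.
We have $K_1(A)=0$, and $[P_x]\mapsto\delta_x$ identifies $K_0(A)=K_0(\cT)$ with $W$.
\end{prop}

\begin{proof}
The algebra $A$ is a full corner of $\cT(\cY)$, and $D$ is an AF algebra with $K_0(D)=W$.
So everything except $\cZ$-stability follows from Facts \ref{facts:Toeplitz} and Proposition \ref{prop:Simple}.
Our choice of the $\theta_i$ splits off a tensor factor $\cQ$ from $A$, which gives $\cZ$-stability.
\end{proof}

\subsection{Traces}

The next proposition is an instance of the familiar description of traces and KMS states on Toeplitz algebras by subinvariant traces on the coefficients \cite{LN04}.
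We give a direct proof.

\begin{prop}\label{prop:Traces}
The pairing with $K_0(A)=W$ is an affine homeomorphism from $T(A)$ onto $\{f\in\cH\mid f(o)=1\}$.
\end{prop}

\begin{proof}
A tracial state $\tau$ of $A$ extends uniquely to a trace on $\cT$, which is finite on projections.
Put $f(x)=\tau(P_x)$, so that $\tau\circ\pi_x=f(x)\tr$.
The projections $S_\e S_\e^*$ with $s(\e)=x$ are orthogonal, lie under $P_x$, and have traces $r_\e f(t(\e))$.
Hence $f\in\cH$.

Next, we show that $f$ determines $\tau$.
By the trace property and \eqref{eq:Relations}, the trace of a monomial is $0$, or a value of some $\tau\circ\pi_y$, or, up to complex conjugation, of the form $\tau(S_\kappa\pi_x(q))$ for a non-empty loop $\kappa$ at $x$.
We claim the last expression vanishes.
The projections $F_k=S_\kappa^kS_\kappa^{*k}$, with $F_0=P_x$, commute with $\pi_x(\cQ)$ and satisfy $S_\kappa F_k=F_{k+1}S_\kappa$.
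Therefore
$$
\tau(F_kS_\kappa\pi_x(q))=\tau(S_\kappa\pi_x(q)F_k)=\tau(F_{k+1}S_\kappa\pi_x(q)).
$$
It follows that $|\tau(S_\kappa\pi_x(q))|\leq\|q\|\tau(F_k)=\|q\|r_\kappa^kf(x)$ for all $k$.
The claim follows since $r_\kappa<1$.

Finally, fix $z\in V$.
The part of \eqref{eq:Paths} given by the paths ending at $z$ is invariant under $\cT$.
The commutant of the right action of $\cQ$ on it is a semifinite factor, whose trace takes the value
$$
\sum_{\gamma:\,x\to z}r_\gamma=G(x,z)
$$
on $P_x$.
So every non-negative finite combination of columns of $G$ comes from a trace.
By Lemma \ref{lem:Balayage}, each $f\in\cH$ agrees with such a combination on any given finite set.
The continuous injection $\tau\mapsto f$ thus has dense image.
As $T(A)$ is compact, it is a homeomorphism.
\end{proof}

\subsection{Outerness and the proof of Theorem \ref{thm:A}}

\begin{prop}\label{prop:Outer}
The action on $A$ given by Lemma \ref{lem:Action} is outer.
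\end{prop}

\begin{proof}
Let $X\in\Irr\setminus\{1\}$.
A morphism $A\to\alpha_X$ is an element $T\in A(1,X)$ such that $(1_X\otimes x)T=Tx$ for all $x\in A$.
Then $T^*T$ is central in $A$, and hence a scalar.

Choose distinct $i_1,i_2,\dots\in I$ with $s(i_k)=t(i_k)=0$ and $Y_{i_k}=1$.
The operators $S_{i_k}\in A$ correspond to distinct loops of $\Lambda$ at $o$, and the operators $1_X\otimes S_{i_k}$ to distinct loops at $(X,0)$.
Since $(X,0)\neq o$, every monomial $b\in A(1,X)$ involves a non-empty path.
Thus $(1_X\otimes S_{i_k})^*bS_{i_k}=0$ for large $k$.
By density, $(1_X\otimes S_{i_k})^*TS_{i_k}\to0$.
But this element equals $T\pi(e_{i_k})$, which has norm $\|T\|$.
Hence $T=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Propositions \ref{prop:KTheory} and \ref{prop:Traces}, $A$ has $K_0$-group $W$ with unit $\delta_o$ and trivial $K_1$-group, and its traces are the states of $(W,W_+,\delta_o)$.
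By Proposition \ref{prop:Unique}, this is the invariant of $\fA$, regardless of $\sC$.
Theorem \ref{thm:Classification} gives $A\cong\fA$.
Proposition \ref{prop:Outer} supplies the outer action, and the statement on corners is Remark \ref{rem:Corners}.
\end{proof}

\begin{proof}[Proof of the Corollary]
By \cite{PS03}, the planar algebra is the standard invariant of an extremal subfactor $N\subset M$ with $N\cong M$.
Use this isomorphism to view ${}_NL^2(M)_M$ as an $N-N$ bimodule $X$.
It generates a countable unitary tensor category, and the planar algebra consists of the intertwiners between the alternating tensor powers of $X$ and $\overline X$.

Let $\alpha$ be an outer action of this category on $A=\fA$, and put $B=\cK(\alpha_X)$.
Then $B$ is a corner of a matrix algebra over $\fA$, so $B\cong\fA$.
The left action gives a unital inclusion $A\subset B$.
The bimodule ${}_AB_B$ is $\alpha_X$ tensored with an $A-B$ imprimitivity bimodule.
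Thus it has a conjugate, so the inclusion has finite Watatani index \cite{KPW04}.
Since $\alpha$ is fully faithful, the alternating tensor powers of ${}_AB_B$, with the standard solutions of the conjugate equations, give the same planar algebra as those of $X$.
\end{proof}

\section{The free semicircular system}\label{sec:Semicircular}

We now define a free semicircular algebra over a measure space, which may be viewed as a free graph algebra in the sense of \cite{HP17} with a continuum of vertices.
It is an operator-valued semicircular system \cite{Shl99}.
We then realize it as the linking algebra of a system over any $\sC$.

\subsection{The algebra $\fS$}

Let $Z$ be a second countable locally compact space with a Radon measure $\lambda$ of full support.
Our alphabet consists of two letters $k$ and $\overline k$ for each $k\in\N$, and we set $\overline{\overline k}=k$.

\begin{defn}
The \underline{Fock space} of $(Z,\lambda)$ is $\bigoplus_\omega L^2(Z)^{\otimes(|\omega|+1)}$, where $\omega$ runs over all finite words in the alphabet.
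Functions in $C_0(Z)$ act on the first tensor factor.
For a letter $k$ and $\xi\in C_c(Z)$, the operator $L_k(\xi)$ sends a vector $\zeta$ in the summand $\omega$ to $\xi\otimes\zeta$ in the summand $k\omega$.
Thus $L_k(\xi)^*gL_l(\eta)=\delta_{kl}\int\overline\xi g\eta\,d\lambda$.
For $\xi,\eta\in C_c(Z)$, put
$$
c_k(\xi,\eta)=L_k(\xi)\,\eta+\xi\,L_{\overline k}(\overline\eta)^*.
$$
Let $\cS(Z,\lambda)$ be the $C^*$-algebra generated by $C_0(Z)$ and all $c_k(\xi,\eta)$.
Compression to the empty word gives a conditional expectation $E:\cS(Z,\lambda)\to C_0(Z)$, and we put $\Tr(x)=\int E(x)\,d\lambda$.
\end{defn}

Note that $c_k(\xi,\eta)^*=c_{\overline k}(\overline\eta,\overline\xi)$ and $g\,c_k(\xi,\eta)\,h=c_k(g\xi,\eta h)$ for $g,h\in C_0(Z)$.
The next lemma is an averaging argument in the style of Powers \cite{Pow75}.

\begin{lem}\label{lem:Average}
Let $(k_j)$ and $(l_j)$ be injective sequences of letters, and let $\xi,\eta,\xi',\eta'\in C_c(Z)$.
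For every $x\in\cS(Z,\lambda)$,
$$
\frac1N\sum_{j=1}^N\Big(c_{k_j}(\xi',\eta')^*\,x\,c_{l_j}(\xi,\eta)-\delta_{k_j,l_j}\Big(\int\overline{\xi'}E(x)\xi\,d\lambda\Big)\overline{\eta'}\eta\Big)\longrightarrow0
$$
in norm.
\end{lem}

\begin{proof}
The averages are uniformly bounded, so we may assume $x$ is a polynomial in the generators.
After discarding finitely many $j$, neither $k_j$, $l_j$, nor their conjugates occur in $x$.
Now $x-E(x)$ is a sum of products, each of which begins with a creation operator or ends with an annihilation operator.
Therefore
$$
L_{k_j}(\xi')^*xL_{l_j}(\xi)=\delta_{k_j,l_j}\int\overline{\xi'}E(x)\xi\,d\lambda.
$$
Each of the other three terms in $c_{k_j}(\xi',\eta')^*xc_{l_j}(\xi,\eta)$ begins with $L_{\overline{k_j}}(\overline{\eta'})$ or ends with $L_{\overline{l_j}}(\overline\eta)^*$.
As $j$ varies, terms of one type have orthogonal ranges or orthogonal supports.
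So their sums have norm $O(\sqrt N)$.
\end{proof}

\begin{prop}\label{prop:Monotracial}
The algebra $\cS=\cS(Z,\lambda)$ is separable, simple, and exact.
Up to scaling, $\Tr$ is its only trace.
\end{prop}

\begin{proof}
The algebra $\cS$ sits inside the Toeplitz algebra of the correspondence $\ell^2\otimes L^2(Z)\otimes C_0(Z)$, so it is exact by Facts \ref{facts:Toeplitz}.

By induction on word length, the summand of the empty word is cyclic for $\cS$.
So a non-zero ideal contains an $x\geq0$ with $E(x)\neq0$.
By Lemma \ref{lem:Average}, it contains $|\eta|^2$ for every $\eta\in C_c(Z)$.
Since $C_0(Z)$ contains an approximate unit of $\cS$, the algebra is simple.

For a relatively compact open $U\subset Z$, let $\cS_U$ be the hereditary subalgebra generated by $C_0(U)$.
Then $\Tr$ is bounded on $\cS_U$.
Write a product of generators $c_k(\xi,\eta)$ around the boundary of a disk.
Its value under $\Tr$ is a sum over the non-crossing pairings which match letters $k$ with $\overline k$.
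A pairing contributes the product, over its regions, of the integral of the product of the functions lying in that region.
This expression is invariant under rotation, so $\Tr$ is tracial on each $\cS_U$.
Using an approximate unit from $C_c(Z)$, we see that $\Tr$ is a trace on $\cS$.

Let $\tau$ be another trace.
It is finite on $C_c(Z)$, which lies in the Pedersen ideal, so it is bounded on each $\cS_U$.
Let $x\in\cS_U$.
Choose $\xi\in C_c(Z)$ equal to $1$ on $U$ and a non-zero $\eta\in C_c(Z)$, and put $c_j=c_j(\xi,\eta)$.
By Lemma \ref{lem:Average}, the averages of $c_j^*xc_j$ converge to $\Tr(x)|\eta|^2$, and those of $c_jc_j^*$ converge to $\|\eta\|_2^2|\xi|^2$.
All of this takes place in one $\cS_{U'}$.
Since $\tau(c_j^*xc_j)=\tau(xc_jc_j^*)$, we get $\Tr(x)\tau(|\eta|^2)=\|\eta\|_2^2\,\tau(x)$.
Hence $\tau$ is a multiple of $\Tr$.
\end{proof}

\begin{defn}
From now on, $Z=\N\times[0,\infty)$, and $\lambda$ is Lebesgue measure on each half-line.
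Put $\fS=\cS(Z,\lambda)$.
\end{defn}

\subsection{The action and the proof of Theorem \ref{thm:B}}

Fix $\sC$.
Let $I_+=\Irr\times\N$, and put $Y_i=Y$ for $i=(Y,n)$.
For each $i\in I_+$, we add a new letter $\overline\imath$ with $Y_{\overline\imath}=\overline{Y_i}$.
Let $R_i:1\to Y_iY_{\overline\imath}$ be part of a standard solution of the conjugate equations.

\begin{defn}
Let $\Phi=\bigoplus_\omega Y_\omega\otimes L^2(Z)^{\otimes(|\omega|+1)}\in\hC$, where $\omega$ runs over the words in these letters.
As before, $C_0(Z)$ acts on the first factor $L^2(Z)$, and each letter $i$ gives creation operators $L_i(\xi):Y_i\Phi\to\Phi$.
For $i\in I_+$, define $C_i(\xi,\eta):Y_i\Phi\to\Phi$ by
$$
C_i(\xi,\eta)=L_i(\xi)(1_{Y_i}\otimes\eta)+\xi\,(R_i^*\otimes1_\Phi)\big(1_{Y_i}\otimes L_{\overline\imath}(\overline\eta)^*\big).
$$
Let $A(a,b)\subset\hC(a\Phi,b\Phi)$ be the smallest family of closed subspaces which is closed under composition and adjoints, and which contains all $1_a\otimes C_i(\xi,\eta)$ and all $f\otimes g$, for morphisms $f$ of $\sC$ and $g\in C_0(Z)$.
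\end{defn}

Conditions (1)--(3) of Definition \ref{defn:System} are immediate, since an approximate unit of $C_0(Z)$ acts as one on every generator.

\begin{prop}\label{prop:Linking}
Give $\widetilde Z=\Irr\times Z$ the measure $\widetilde\lambda$ which equals $d(v)\lambda$ on $\{v\}\times Z$.
Then the linking algebra is isomorphic to $\cS(\widetilde Z,\widetilde\lambda)$, and hence to $\fS$.
\end{prop}

\begin{proof}
For $v,w\in\Irr$ and $i\in I_+$, choose a basis of $\sC(w,vY_i)$ consisting of isometries with orthogonal ranges, taking $1_v$ when $Y_i=1$ and $v=w$.
Call $\e=(v,i,f)$, for $f$ in this basis, a positive edge from $v$ to $w$.
By Frobenius reciprocity for standard solutions, the morphisms
$$
\widehat f=\sqrt{d(v)/d(w)}\,(f^*\otimes1_{Y_{\overline\imath}})(1_v\otimes R_i)
$$
form a basis of $\sC(v,wY_{\overline\imath})$ of the same kind.
Call $\overline\e=(w,\overline\imath,\widehat f)$ the reversed edge, and put
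$$
L_\e(\xi)=\sqrt{d(v)}\,(1_v\otimes L_i(\xi))(f\otimes1_\Phi),
\qquad
L_{\overline\e}(\eta)=\sqrt{d(w)}\,(1_w\otimes L_{\overline\imath}(\eta))(\widehat f\otimes1_\Phi).
$$
Substituting the definition of $\widehat f$ gives
\begin{equation}\label{eq:Edge}
\sqrt{d(v)}\,(1_v\otimes C_i(\xi,\eta))(f\otimes1_\Phi)=L_\e(\xi)\,\eta+\xi\,L_{\overline\e}(\overline\eta)^*.
\end{equation}
By semisimplicity, these operators and $C_0(\widetilde Z)$ generate the linking algebra.

For each pair $(v,w)$, there are infinitely many positive edges from $v$ to $w$.
Label them bijectively by $k\in\N$, and label their reverses by $\overline k$.
A path is then the same as a word in our first alphabet together with a sequence of vertices.
Thus $\bigoplus_{u,v}\hC(u,v\Phi)$ is the Fock space of $(\widetilde Z,\widetilde\lambda)$, once we rescale each tensor factor by the square root of the dimension of its vertex.
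Under this identification, the operator \eqref{eq:Edge} for an edge with label $k$ is $c_k(\delta_v\otimes\xi,\delta_w\otimes\eta)$.
These operators span all $c_k(\cdot,\cdot)$ over $\widetilde Z$, which proves the first assertion.

Finally, $\widetilde Z$ is a countably infinite disjoint union of half-lines, each carrying a multiple of Lebesgue measure.
Dilating each half-line gives a measure preserving homeomorphism onto $(Z,\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Propositions \ref{prop:Monotracial} and \ref{prop:Linking}, the spaces $A(a,b)$ form a system, and $A=A(1,1)$ is Morita equivalent to $\fS$.
So it suffices to show that the action of Lemma \ref{lem:Action} preserves dimensions and is outer.

On $A(X,X)=\cK(\alpha_X)$, the induced trace is compression to the empty word, followed by the categorical trace of $X$ and integration against $\lambda$.
Hence its value on $1_X\otimes x$ is $d(X)\Tr(x)$, and dimensions are preserved.

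Let $X\in\Irr\setminus\{1\}$, and let $T:A\to\alpha_X$ be a morphism.
Choose $\xi,\eta,g\in C_c(Z)$ with $\xi\neq0$ and $g\xi=\xi$.
Put $C_j=C_{(1,j)}(\xi,\eta)\in A$.
Since $T$ is a bimodule map,
$$
(1_X\otimes C_j)^*\,T(g)\,C_j=T(C_j^*gC_j).
$$
By Lemma \ref{lem:Average}, the averages of the right hand side converge to $\|\xi\|_2^2\,T(|\eta|^2)$.
In the linking algebra, $C_j$ and $\sqrt{d(X)}\,(1_X\otimes C_j)$ have the forms $c_{l_j}(\delta_1\otimes\xi,\delta_1\otimes\eta)$ and $c_{k_j}(\delta_X\otimes\xi,\delta_X\otimes\eta)$, for injective sequences of letters.
The functions $\delta_1\otimes\xi$ and $\delta_X\otimes\xi$ have disjoint supports.
So the same lemma shows that the averages of the left hand side converge to $0$.
Thus $T$ vanishes on $C_0(Z)$, and hence $T=0$.

The remaining properties of $\fS$ are given by Propositions \ref{prop:Monotracial} and \ref{prop:NoProjections}.
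\end{proof}

\end{document}
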